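\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\State}{\mathsf{State}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\obs}[1]{\llbracket #1\rrbracket}
\newcommand{\sem}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\dn}{{\downarrow}}
\newcommand{\col}{\trianglelefteq}

\title{A Direct Completeness Proof for\\
Partially Observable Concurrent Kleene Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that partially observable concurrent Kleene algebra
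(POCKA) is sound and complete for its pomset semantics, a theorem of
Wagemaker, Brunet, Docherty, Kapp\'e, Rot and Silva.
The proof compares two terms by one structural induction on each.
It constructs no syntactic closure and invokes no other completeness theorem.
The only result it imports is that matrices over a Kleene algebra form a
Kleene algebra.
\end{abstract}

\section{Introduction}

Kleene algebra (KA) axiomatises the equivalence of regular
expressions~\cite{conway,kozen}, and concurrent Kleene algebra (CKA) adds a
parallel composition governed by the exchange law~\cite{hoare}.
To express control flow one also needs assertions about memory, of which each
thread may see only a part.
Building on a proposal of Jipsen and Moshier~\cite{jipsen}, Wagemaker et
al.~\cite{pocka} introduced POCKA for this purpose.
Their main theorem says that two terms are provably equal exactly when they
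denote the same closed language of pomsets.

Their proof is a chain of reductions.
Observations are replaced by sums of states, and letters are padded with states.
The resulting term is turned into one whose language is already closed under
exchange and contraction, using the \emph{syntactic closure} of~\cite{ckao},
which builds on the one for CKA~\cite{cka}.
Finally, two such terms are compared using completeness of bi-Kleene
algebra~\cite{ls14}, which in turn rests on completeness of KA~\cite{kozen}.
Most of the work lies in these imported results.

In this paper we show that none of them is needed.
To derive $e\leqq f$ from an inclusion of languages, we take two steps.
\begin{enumerate}
\item By induction on $f$, we find a finite set of terms $F$ that contains $f$
and can describe both halves of any sequential or parallel cut through a pomset
of one of its members.
The \emph{type} of a pomset records which members of $F$ admit it as a behaviour.
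\item By induction on $e$, we bound $e$ by a finite sum, in which each summand
is provably below all terms in the type of some pomset of $e$.
\end{enumerate}
If all pomsets of $e$ are behaviours of $f$, then all of these types contain
$f$, and $e\leqq f$ follows.
Parallel composition, the hard case in the construction of a syntactic closure,
takes a few lines in either induction.
The only calculation of any substance concerns the star, and it takes place
in plain KA.

After the preliminaries (Section~\ref{sec:prelim}) we recall POCKA
(Section~\ref{sec:pocka}), prove the theorem (Section~\ref{sec:complete}), and
trace the origins of the ideas involved (Section~\ref{sec:discussion}).
The appendices contain the routine proofs of soundness and of a normal form for
observations, so that no lemma of~\cite{pocka} is assumed.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Pomsets.}
A \emph{pomset} over an alphabet $\Sigma$ is a finite $\Sigma$-labelled poset,
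taken up to isomorphism; we refer to its nodes through a fixed representative.
We write $1$ for the empty pomset, and identify letters with one-node pomsets
and words with totally ordered ones.
The pomset $U\parallel V$ is the disjoint union of $U$ and $V$, and $U\cdot V$
additionally puts every node of $U$ below every node of $V$.
\emph{Throughout, $\circ$ stands for either $\cdot$ or $\parallel$.}
Pomsets generated from $1$ and the letters by these operations are
\emph{series-parallel}, and a \emph{language} is a set of such pomsets.
Both operations lift pointwise to languages, and $L^*=\bigcup_{n\geq0}L^n$.
A \emph{context} $C$ is a series-parallel pomset in which exactly one node is
a hole, and $C[U]$ is the result of substituting $U$ for that node.

\paragraph{Kleene algebra and matrices.}
A \emph{Kleene algebra} is an idempotent semiring, ordered by $x\leq y$ iff
$x+y=y$, with an operation $^*$ that satisfies $1+xx^*=x^*=1+x^*x$ and the
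\emph{induction rules}
\[
  y+xz\leq z\ \Rightarrow\ x^*y\leq z
  \qquad\qquad
  y+zx\leq z\ \Rightarrow\ yx^*\leq z .
\]
The following standard fact is proved by induction on the dimension, from the
formula for the star of a $2\times2$ block matrix.

\begin{lemma}[\cite{conway,kozen}]\label{lem:matrices}
For each $n$, the $n\times n$ matrices over a Kleene algebra, with the usual
sum and product, admit a star that makes them a Kleene algebra.
\end{lemma}

The induction rules then also hold when $x$ is square and $y,z$ are rectangular:
treat one column (respectively, one row) at a time, padding it with zeros.

\section{Partially Observable Concurrent Kleene Algebra}\label{sec:pocka}

The definitions in this section are those of~\cite{pocka}.
Fix finite sets $\Var$ of variables and $\Val$ of values.
The set $\Act$ of \emph{actions} consists of the symbols $v\leftarrow n$ and
$v\leftarrow v'$, for $v,v'\in\Var$ and $n\in\Val$.
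The set $\State$ of \emph{states} consists of the partial functions from $\Var$
to $\Val$.
From now on, pomsets are labelled in $\Act\cup\State$.

\subsection{Observation algebra: axiomatisation and semantics}

\emph{Observations} are given by the grammar
\[
  p,q::=\bot\mid\top\mid v=n\mid p\vee q\mid p\wedge q\mid\overline{p}.
\]
Each denotes a set of states $\obs{p}$ that is closed under extension.
The lattice operations are interpreted as in the powerset of $\State$, and
\[
  \obs{v=n}=\{\alpha\mid\alpha(v)=n\}
  \qquad
  \obs{\overline p}=\{\alpha\mid\text{no extension of $\alpha$ is in }\obs p\}.
\]
Thus $\obs{\overline p}$ is the largest extension-closed set disjoint from
$\obs p$.
The \emph{observation axioms} are those of bounded distributive lattices, the
pseudocomplement rule $p\leqq\overline q\Leftrightarrow p\wedge q\equiv\bot$,
and
\begin{align}
  (v=n)\wedge(v=m)&\equiv\bot &&(n\neq m)\tag{O1}\label{o1}\\
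  \overline{v=n}&\leqq\textstyle\bigvee_{m\neq n}(v=m)\tag{O2}\label{o2}\\
  \overline{\textstyle\bigwedge_i(v_i=n_i)}
    &\leqq\textstyle\bigvee_i\overline{v_i=n_i}
    &&(\text{the $v_i$ distinct})\tag{O3}\label{o3}
\end{align}
where $p\leqq q$ means $p\vee q\equiv q$.
When a state $\alpha$ is used as a term, it stands for the observation
$\bigwedge_{v\in\dom(\alpha)}(v=\alpha(v))$.
The next lemma is proved in Appendix~\ref{app:obs}.

\begin{lemma}\label{lem:obs}
The observation axioms are sound for $\obs{-}$, and they prove
$p\equiv\bigvee_{\alpha\in\obs p}\alpha$ for every observation $p$.
\end{lemma}

\subsection{POCKA: axiomatisation and semantics}

With $a$ ranging over actions and $p$ over observations, \emph{terms} are given by
\[
  e,f::=0\mid1\mid a\mid p\mid e+f\mid e\cdot f\mid e\parallel f\mid e^* .
\]

\begin{definition}[Axiomatisation]
We write $e\leqq f$ for $e+f\equiv f$, where $\equiv$ is the least congruence
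satisfying the following:
\begin{itemize}
\item the axioms of Kleene algebra for $0,1,+,\cdot,{}^*$;
\item $\parallel$ is associative and commutative, has unit $1$ and
annihilator $0$, and distributes over $+$;
\item the \emph{exchange law}
$(e\parallel f)\cdot(g\parallel h)\leqq(e\cdot g)\parallel(f\cdot h)$;
\item the observation axioms;
\item the \emph{interface axioms} $p\wedge q\leqq p\cdot q$, \
$p\vee q\equiv p+q$, \ $\bot\equiv0$, and, for every action or observation $d$,
\ $\top\cdot d\leqq d$ and $d\cdot\top\leqq d$.
\end{itemize}
\end{definition}

The two readings of $\leqq$ on observations agree, as $p\vee q\equiv p+q$.
Taking $f=g=1$ in the exchange law gives $e\cdot h\leqq e\parallel h$.

\begin{definition}[Semantics]
The \emph{unclosed language} $\sem e$ of a term is given by
\begin{gather*}
  \sem a=\State^*\cdot\{a\}\cdot\State^*\qquad
  \sem p=\State^*\cdot\obs p\cdot\State^*\qquad
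  \sem0=\emptyset\qquad\sem1=\{1\}\\
  \sem{e+f}=\sem e\cup\sem f\qquad
  \sem{e\circ f}=\sem e\circ\sem f\qquad
  \sem{e^*}=\sem e^* .
\end{gather*}
The \emph{closure} $L\dn$ of a language $L$ consists of the pomsets reachable
from $L$ by zero or more steps of the form
\[
  C[(U\cdot V)\parallel(U'\cdot V')]\to C[(U\parallel U')\cdot(V\parallel V')]
  \qquad\text{or}\qquad
  C[\alpha\cdot\alpha]\to C[\alpha],
\]
where $C$ is a context, $U,V,U',V'$ are series-parallel, and $\alpha\in\State$.
These steps are called \emph{exchange} and \emph{contraction}.
The \emph{POCKA-semantics} of $e$ is $\sem e\dn$.
\end{definition}

In~\cite{pocka} the closure is phrased through the hypotheses
$\mathsf{exch}\cup\mathsf{contr}$, which are inequations between expressions
over $\Act\cup\State$, interpreted without padding.
This gives the same operator.
Each step above is an instance of a hypothesis, since every series-parallel
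pomset is the only pomset of some expression.
Conversely, each pomset of the smaller side of a hypothesis arises in one step
from a pomset of its larger side.

Soundness is checked in Appendix~\ref{app:sound}.

\begin{lemma}[Soundness]\label{lem:sound}
If $e\equiv f$, then $\sem e\dn=\sem f\dn$.
\end{lemma}

\section{Completeness}\label{sec:complete}

We proceed in three stages.
We begin by trading sequences of rewriting steps for maps between pomsets.
We then construct the finite set of terms attached to the right-hand side of an
inequation.
Lastly, we use this set to decompose the left-hand side.

\subsection{Collapsing pomsets}

\begin{definition}[Collapse]
We write $U\col W$ if there is a surjection from the nodes of $W$ to those of
$U$ that preserves labels and the order $\leq$, and is injective on nodes
labelled by actions.
For a term $g$, we write $U\models g$ if $U\col W$ for some $W\in\sem g$.
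\end{definition}

The relation $\col$ is reflexive and transitive.
Moreover, $W\to U$ implies $U\col W$: an exchange step only adds order, and a
contraction step merges two nodes labelled by the same state.
Hence
\begin{equation}\label{eq:collapse}
  U\in\sem g\dn\quad\text{implies}\quad U\models g .
\end{equation}
We will not need the converse.
The next lemma is the only place where we use the axiom
$p\wedge q\leqq p\cdot q$.

\begin{lemma}\label{lem:letter}
Let $c$ be $1$, an action or a state. If $c\models g$, then $c\leqq g$.
\end{lemma}
\begin{proof}
Let $c\col W\in\sem g$. We use induction on $g$; the cases $0$, $1$ and $+$ are
immediate.
Every node of $W$ has label $c$.
So if $g$ is an action then $c=g$, and if $g$ is an observation then
$c\in\obs g$, whence $c\leqq g$ by Lemma~\ref{lem:obs}.

Let $g=g_1\circ g_2$ and $W=W_1\circ W_2$ with $W_i\in\sem{g_i}$.
If $W_1$ is empty, then $1\models g_1$ and $c\models g_2$, so
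$c\equiv1\circ c\leqq g$ by induction; similarly if $W_2$ is empty.
Otherwise two nodes of $W$ are merged, so $c$ is a state, and $c\models g_1$
and $c\models g_2$.
By induction, $c\equiv c\wedge c\leqq c\cdot c\leqq c\circ c\leqq g$.

If $g=k^*$, then $c\models k^n$ for some $n$.
Iterating the previous case shows that the lemma holds for every power of $k$,
so $c\leqq k^n\leqq g$.
\end{proof}

\subsection{Splitting the right-hand side}

From here on we identify terms that differ only by the associativity and unit
laws of $\cdot$ and $\parallel$; this affects neither $\sem-$ nor $\equiv$.
We apply operations to sets of terms pointwise.

\begin{definition}[Cut]
A \emph{$\circ$-cut} of a pomset $W$ is a partition $(X,Y)$ of its nodes such
that no node of $Y$ is below a node of $X$ and, if $\circ$ is $\parallel$, no
node of $X$ is below a node of $Y$.
We regard $X$ and $Y$ as pomsets with the induced order, and call the cut
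\emph{proper} if both are non-empty.
A pair of terms $(g_1,g_2)$ \emph{realises} the cut \emph{below $g$} if
\[
  X\in\sem{g_1},\qquad Y\in\sem{g_2},\qquad g_1\circ g_2\leqq g .
\]
\end{definition}

\begin{example}
The pomset $(\alpha\cdot\beta)\parallel a$ is not a sequential composition of
non-empty pomsets, but it has a $\cdot$-cut with $X=\alpha\parallel a$ and
$Y=\beta$.
The pair $(\alpha\parallel a,\beta)$ realises this cut below the term
$(\alpha\cdot\beta)\parallel a$, by the exchange law.
\end{example}

\begin{definition}[Splitting set]
A finite set of terms $F$ with $1\in F$ is a \emph{splitting set} if, for all
$g\in F$ and $W\in\sem g$, every $\cdot$-cut and every $\parallel$-cut of $W$ is
realised below $g$ by a pair of members of $F$.
\end{definition}

Only proper cuts need attention, since the others are realised by $(1,g)$ or
$(g,1)$.
A proper cut of a sequential product passes through a single factor, in the
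following sense.

\begin{lemma}\label{lem:product}
Let $g=g_1\cdots g_n$, where each $g_i$ lies in a splitting set $F_i$, and let
$(X,Y)$ be a proper $\circ$-cut of $W\in\sem g$.
There are an index $i$ and $g',g''\in F_i$ with $g'\circ g''\leqq g_i$ such that
the cut is realised below $g$ by
\[
  (g_1\cdots g_{i-1}\cdot g',\ g''\cdot g_{i+1}\cdots g_n)
  \ \text{ if $\circ$ is $\cdot$\,,}
  \qquad\text{and by}\qquad
  (g',g'')\ \text{ if $\circ$ is $\parallel$.}
\]
\end{lemma}
\begin{proof}
Write $W=W_1\cdots W_n$ with $W_j\in\sem{g_j}$, and let $W_i$ be the last factor
that meets $X$.
The cut restricts to a $\circ$-cut of $W_i$, which is realised below $g_i$ by
some $g',g''\in F_i$.
The later factors lie in $Y$.
The earlier ones lie in $X$, since their nodes are below a node of $X$.
This settles the sequential case.

In the parallel case, each node of $X$ is incomparable with each node of $Y$,
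and so shares a factor with it.
As the cut is proper, all nodes lie in $W_i$.
For $j\neq i$ we therefore have $1\in\sem{g_j}$, and so $1\leqq g_j$ by
Lemma~\ref{lem:letter}.
Thus $g'\parallel g''\leqq g_i\leqq g$.
\end{proof}

\begin{lemma}\label{lem:split}
Every term $f$ belongs to a splitting set.
\end{lemma}
\begin{proof}
We use induction on $f$.
Below, $F$ and $F'$ are splitting sets containing $e$ and $e'$.
\begin{itemize}
\item If $f$ is $0$ or $1$, take $\{0,1\}$.

\item If $f$ is an action or an observation, take $\{1,f,\top^*\}$, and note
that $\sem{\top^*}=\State^*$.
All pomsets involved are words, so a proper cut is a $\cdot$-cut into a prefix
and a suffix.
For $\top^*$ it is realised by $(\top^*,\top^*)$.
For $f$ it is realised by $(f,\top^*)$ or $(\top^*,f)$, according to the side on
which the letter between the two paddings falls.
Here $f\cdot\top^*\leqq f$ and $\top^*\cdot f\leqq f$ follow from the interface
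axioms by the induction rules.

\item If $f=e+e'$, take $F\cup F'\cup\{f\}$.

\item If $f=e\parallel e'$, take $F\parallel F'$.
Let $g\in F$, $g'\in F'$, $W\in\sem g$ and $W'\in\sem{g'}$.
A $\circ$-cut of $W\parallel W'$ restricts to $\circ$-cuts of $W$ and $W'$,
realised below $g$ and $g'$ by pairs $(g_1,g_2)$ from $F$ and $(g_1',g_2')$
from $F'$.
Then $(g_1\parallel g_1',\,g_2\parallel g_2')$ realises the whole cut, since
\[
  (g_1\parallel g_1')\circ(g_2\parallel g_2')
  \leqq(g_1\circ g_2)\parallel(g_1'\circ g_2')\leqq g\parallel g' .
\]
The first inequality is the exchange law if $\circ$ is $\cdot$, and a
rearrangement if $\circ$ is $\parallel$.

\item If $f=e\cdot e'$, take $F\cdot F'$, which includes $F$ and $F'$, and apply
Lemma~\ref{lem:product} with $n=2$.

\item If $f=e^*$, take $G=F\cup(F\cdot\{e^*\}\cdot F)$.
We only need to consider the terms $xe^*y$ with $x,y\in F$.
A pomset of such a term lies in $\sem{xe^ny}$ for some $n$, and we apply
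Lemma~\ref{lem:product} to these $n+2$ factors.
A proper $\parallel$-cut is realised below $xe^ny\leqq xe^*y$ by a pair from $F$.
A proper $\cdot$-cut is realised by a pair of the form
\[
  (g',\ g''e^ny),\qquad(xe^jg',\ g''e^ky),\qquad\text{or}\qquad(xe^ng',\ g''),
\]
where $g',g''\in F$ and $g'g''$ is below $x$, $e$ or $y$, respectively.
Replace each displayed power of $e$ by $e^*$.
Both components are now in $G$, their languages have not shrunk, and their
product is below $xe^*y$; in the middle case this uses $e^*ee^*\leqq e^*$.
\qedhere
\end{itemize}
\end{proof}

\subsection{Covering the left-hand side}

Fix a splitting set $F$, and define the \emph{type} of a series-parallel pomset
$U$ as
\[
  \tau(U)=\{g\in F\mid U\models g\}.
\]
There are finitely many types.
All that we need from the previous subsection is the following property.

\begin{lemma}\label{lem:type}
If $g\in\tau(U\circ V)$, then $g_1\circ g_2\leqq g$ for some $g_1\in\tau(U)$ and
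$g_2\in\tau(V)$.
\end{lemma}
\begin{proof}
Let $h$ witness $U\circ V\col W$ for some $W\in\sem g$.
Since $h$ preserves order, the preimages $X$ of $U$ and $Y$ of $V$ form a
$\circ$-cut of $W$.
The restrictions of $h$ witness $U\col X$ and $V\col Y$.
Hence any pair from $F$ that realises this cut below $g$ will do.
\end{proof}

\begin{definition}[Cover]
For a term $x$ and a pomset $U$, we write $x\prec U$ if $x\leqq g$ for all
$g\in\tau(U)$.
A \emph{cover} of a term $e$ is a finite family of pairs $(x_i,U_i)$ such that
\[
  U_i\in\sem e,\qquad x_i\prec U_i,\qquad e\leqq\textstyle\sum_ix_i .
\]
\end{definition}

In other words, a cover breaks $e$ into finitely many pieces, each of which
provably satisfies every bound from $F$ that one sample pomset satisfies.
To cover a star, we use an automaton whose states are types.

\begin{lemma}\label{lem:star}
If $e$ has a cover, then so does $e^*$.
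\end{lemma}
\begin{proof}
Let $(x_i,U_i)_i$ cover $e$.
Let $T$ be the finite set of types of pomsets in $\sem{e^*}$, and for each
$t\in T$ choose $V_t\in\sem{e^*}$ of type $t$.
We calculate with matrices over the Kleene algebra of terms modulo $\equiv$,
using Lemma~\ref{lem:matrices}.
For $s,t\in T$, put
\[
  N_{s,t}=\sum\{x_i\mid\tau(U_i\cdot V_t)=s\}
  \qquad\qquad
  b_t=\begin{cases}1&\text{if }t=\tau(1)\\0&\text{otherwise}\end{cases}
\]
and let $y$ be the column vector $N^*b$.
We claim that $(y_t,V_t)_{t\in T}$ covers $e^*$.

First, $b+Ny\leqq y$.
Hence $1\leqq y_{\tau(1)}$, and for all $i$ and $t$ we have $x_iy_t\leqq y_s$,
where $s=\tau(U_i\cdot V_t)\in T$.
Since $e\leqq\sum_ix_i$, it follows that $1+e\cdot\sum_ty_t\leqq\sum_ty_t$, and
so $e^*\leqq\sum_ty_t$.

It remains to show that $y_t\prec V_t$, that is, $y_t\leqq g$ whenever $g\in t$.
For $g,g'\in F$ and $t\in T$, put
\[
  P_{g,g'}=\sum\{k\in F\mid k\cdot g'\leqq g\}
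  \qquad
  E_{g,t}=\begin{cases}1&\text{if }g\in t\\0&\text{otherwise}\end{cases}
  \qquad
  z_g=g .
\]
Our goal now reads $Ey\leqq z$. We have three inequalities:
\[
  Pz\leqq z,\qquad Eb\leqq z,\qquad EN\leqq PE .
\]
The first holds by the definition of $P$, and the second is
Lemma~\ref{lem:letter} for $c=1$.
For the third, note that $(EN)_{g,t}$ is the sum of those $x_i$ with
$g\in\tau(U_i\cdot V_t)$.
For such an $i$, Lemma~\ref{lem:type} gives $k\in\tau(U_i)$ and $g'\in t$ with
$k\cdot g'\leqq g$.
As $x_i\prec U_i$, we obtain $x_i\leqq k\leqq P_{g,g'}\leqq(PE)_{g,t}$.

By the third inequality, $E+(P^*E)N\leqq E+P^*PE\leqq P^*E$, so one induction
rule gives $EN^*\leqq P^*E$.
By the first inequality, the other rule gives $P^*z\leqq z$.
Therefore
\[
  Ey\equiv EN^*b\leqq P^*Eb\leqq P^*z\leqq z .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cover}
Every term has a cover.
\end{lemma}
\begin{proof}
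We use induction on the term.
The empty family covers $0$.
Lemma~\ref{lem:letter} says that $c\prec c$ when $c$ is $1$, an action or a
state.
Hence $(1,1)$ covers $1$, and $(a,a)$ covers an action $a$.
Likewise, the pairs $(\alpha,\alpha)$ with $\alpha\in\obs p$ cover an
observation $p$, because $p\equiv\sum_{\alpha\in\obs p}\alpha$ by
Lemma~\ref{lem:obs} and the interface axioms.

Let $(x_i,U_i)_i$ cover $e$ and let $(y_j,V_j)_j$ cover $e'$.
The union of these families covers $e+e'$.
The pairs $(x_i\circ y_j,\,U_i\circ V_j)$ cover $e\circ e'$: we have
$e\circ e'\leqq\sum_{i,j}x_i\circ y_j$ by distributivity, and if
$g\in\tau(U_i\circ V_j)$, then $x_i\circ y_j\leqq g_1\circ g_2\leqq g$ for the
terms $g_1,g_2$ given by Lemma~\ref{lem:type}.
The star is handled by Lemma~\ref{lem:star}.
\end{proof}

The theorem of~\cite[Section~4]{pocka} follows at once.

\begin{theorem}[Soundness and completeness of POCKA]\label{thm:main}
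Two terms $e$ and $f$ satisfy $e\equiv f$ if and only if $\sem e\dn=\sem f\dn$.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{lem:sound}.
For the other, suppose that $\sem e\dn=\sem f\dn$.
Choose a splitting set $F$ containing $f$ (Lemma~\ref{lem:split}) and, relative
to $F$, a cover $(x_i,U_i)_i$ of $e$ (Lemma~\ref{lem:cover}).
Each $U_i$ lies in $\sem e\subseteq\sem f\dn$, so $f\in\tau(U_i)$
by~\eqref{eq:collapse}, and hence $x_i\leqq f$.
Thus $e\leqq\sum_ix_i\leqq f$.
By symmetry $f\leqq e$, and so $e\equiv f$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have proved completeness of POCKA from its axioms and the matrix construction
alone.
The argument also contains the results on which the original proof was modelled.
If we delete observations and padding, $\col$ becomes the subsumption order
of~\cite{gischer}, and Section~\ref{sec:complete} proves completeness of
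CKA~\cite{cka,ls17}.
If we delete $\parallel$ as well, it proves completeness of KA~\cite{kozen}.

The closest work is of course~\cite{pocka}, to which the theorem and the
statements of Lemmas~\ref{lem:obs} and~\ref{lem:sound} are due.
The method of reductions used there comes from~\cite{ckao}.
Mulder, Pous and Wagemaker~\cite{mpw} have recently generalised that method; for
pomsets, their framework still takes completeness of bi-Kleene algebra as an
input.

Several of our ingredients have clear precedents.
The relation $\col$ is a coarse combination of subsumption with the contraction
order of~\cite{pocka}.
Realising cuts by pairs of terms is the idea behind the sequential and parallel
splitting relations of Kapp\'e, Brunet, Silva and Zanasi~\cite{cka}, and the
case of $\parallel$ in Lemma~\ref{lem:split} reflects Gischer's interpolation
lemma~\cite{gischer}.
Splitting sets resemble Conway's factors~\cite{conway} and Antimirov's partial
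derivatives~\cite{antimirov}.
The matrix $N$ in Lemma~\ref{lem:star} is a backward subset construction, and
passing from $EN\leqq PE$ to $EN^*\leqq P^*E$ is Kozen's way of reasoning about
determinisation~\cite{kozen}.
For KA, the plan of bounding one term by a sum indexed by a finite abstraction of
the other appears in Kapp\'e's proof~\cite{fmp} of Palka's finite model
property~\cite{palka}.

What we add is the way these are combined.
In~\cite{cka}, splittings serve to construct a term for the closure of
$e\parallel f$, by solving linear systems within an induction on parallel width.
Here they serve only to classify pomsets into finitely many types.
A cover has to contain just one sample pomset per summand, so no term ever has to
denote a closed language, and no induction on width or depth is required.

We close with two limitations.
Lemma~\ref{lem:star} uses both induction rules, so our proof does not apply to a
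left-handed variant of the axioms.
It also depends on splitting sets being finite, and we do not know how to adapt
it to a parallel star.

\appendix

\section{Proofs about observation algebra}\label{app:obs}

\begin{proof}[Proof of Lemma~\ref{lem:obs}]
The extension-closed sets of states form a bounded distributive lattice in which
$\obs{\overline p}$ is the pseudocomplement of $\obs p$, and~\eqref{o1} clearly
holds.
For a state $\beta$, the set $\obs\beta$ consists of the extensions of $\beta$.
So $\alpha\in\obs{\overline\beta}$ iff $\alpha$ and $\beta$ have no common
extension, that is, iff they disagree on a variable on which both are defined.
This validates~\eqref{o2} and~\eqref{o3}, and proves soundness.

Call an observation \emph{normal} if it is provably equal to a join of states.
The observations $\bot$, $\top$ and $v=n$ are normal, and so are joins of normal
observations.
Meets of normal observations are normal by distributivity: $\alpha\wedge\beta$
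equals the state $\alpha\cup\beta$ if this is a function, and equals $\bot$
by~\eqref{o1} otherwise.

For pseudocomplements, note that $r\leqq\overline{\bigvee_i\alpha_i}$ iff
$r\wedge\alpha_i\equiv\bot$ for all $i$, iff
$r\leqq\bigwedge_i\overline{\alpha_i}$.
Hence $\overline{\bigvee_i\alpha_i}\equiv\bigwedge_i\overline{\alpha_i}$, and it
suffices to show that each $\overline\alpha$ is normal. Indeed,
\[
  \overline\alpha\equiv
  \bigvee_{v\in\dom(\alpha)}\ \bigvee_{m\neq\alpha(v)}(v=m).
\]
Here $\leqq$ follows from~\eqref{o3} and~\eqref{o2}, and the converse holds
because each disjunct meets $\alpha$ in $\bot$, by~\eqref{o1}.

Thus every $p$ satisfies $p\equiv\bigvee_{\beta\in S}\beta$ for some
$S\subseteq\State$.
By soundness, $\obs p$ is the set of extensions of members of $S$.
Since $\alpha\leqq\beta$ whenever $\alpha$ extends $\beta$, enlarging $S$ to
$\obs p$ does not change the join.
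\end{proof}

\section{Proof of soundness}\label{app:sound}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
We show that the relation $\sem e\dn=\sem f\dn$ satisfies all rules defining
$\equiv$.
Closure commutes with arbitrary unions, so under this relation $e\leqq f$ means
$\sem e\subseteq\sem f\dn$.
Steps can be performed inside either argument of $\circ$, so
$L\dn\circ K\dn\subseteq(L\circ K)\dn$, and hence
$(L\dn\circ K\dn)\dn=(L\circ K)\dn$.
It follows that the relation is a congruence for $+$, $\cdot$, $\parallel$ and
$^*$.

The equational axioms of KA, the axioms for $\parallel$ other than exchange, and
the interface axioms other than $p\wedge q\leqq p\cdot q$ hold already for
$\sem-$.
The exchange law holds by one exchange step.
A pomset of $\sem{p\wedge q}$ has the form $u\alpha w$ with $u,w\in\State^*$ and
$\alpha\in\obs p\cap\obs q$, and arises by contraction from
$u\alpha\alpha w\in\sem{p\cdot q}$.

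For the first induction rule, suppose that
$\sem{e+f\cdot g}\subseteq\sem g\dn$.
Then $\sem f\cdot(\sem g\dn)\subseteq\sem{f\cdot g}\dn\subseteq\sem g\dn$.
Hence $\sem f^n\cdot\sem e\subseteq\sem g\dn$ for all $n$, which says that
$\sem{f^*\cdot e}\subseteq\sem g\dn$.
The second rule is symmetric.

Finally, a step does not change the set of labels occurring in a pomset, so a
state $\alpha$ lies in $\sem p\dn$ iff it lies in $\obs p$.
Thus $\sem p\dn=\sem q\dn$ iff $\obs p=\obs q$.
By Lemma~\ref{lem:obs}, the relation therefore satisfies the observation axioms,
and it is a congruence for the operations on observations.
\end{proof}

\end{document}
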